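\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rm}{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}

\begin{document}

\title{The sphere theorem fails for PL spheres in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a closed smooth $4$-manifold in which every PL embedded $2$-sphere is null-homotopic, although it is homeomorphic to a connected sum with $S^2\times S^2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In \cite{ll}, Levine and Lidman constructed compact $4$-manifolds homotopy equivalent to $S^2$ which have no PL spine, answering a question of Matsumoto (\cite{k}, Problem 4.25). Hayden and Piccirillo \cite{hp} then found such manifolds which are homeomorphic to ones with a smooth spine, and Hom, Stoffregen and Zhou \cite{hsz} showed that the PL genus of a knot in a homology ball can be arbitrarily large. These results are about manifolds with boundary. For closed manifolds the natural question is whether any form of the sphere theorem survives. Suppose that $\pi_2(N)\neq 0$ is generated by locally flat spheres. Must the smooth manifold $N$ contain at least one essential embedded sphere, if we allow it to have cone points?

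Here we prove that the answer is no (Theorem \ref{closed}). Our $N$ is homeomorphic to the connected sum of an aspherical manifold with copies of $S^2\times S^2$. On the way we solve Matsumoto's problem for every intersection form, for all nonzero homology classes at once, and for surfaces of any bounded genus (Theorem \ref{compact}). As far as we know both statements are new. The fundamental group of $N$ is infinite, and we do not settle the question for closed simply connected manifolds.

The construction combines three known ideas. The first is the $W$-move of Akbulut and Yasui \cite{ay}, which makes a $2$-handlebody Stein by inserting corks. The second is Yasui's observation \cite{y} that a knot trace which sits in two symplectic manifolds, with opposite orientations, gives a square zero sphere in their connected sum. The third is the reflection trick of Davis \cite{d}, which was applied to exotic $4$-manifolds in \cite{dh}. The closest earlier argument is that of \cite{hp}, where a Stein manifold is embedded in $S^4$; this is not possible when the intersection form is nonzero. Our point is that a $W$-move and its mirror image do not interfere with each other. After doing both, the handlebody embeds in a Stein domain with either orientation.

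\section{Cork move}

We begin with the facts we need about the cork $C$ of \cite{a}. Its handlebody consists of a circle with dot $x$ and a $0$-framed circle $\gamma$. Both are unknots in $S^3$ and their linking number is $\pm1$, so $C$ is contractible. Let $m\subset\partial C$ be a small meridian of $x$. Knots in homology spheres are always framed relative to the Seifert framing; for $m$ this is the $0$-framing of the diagram. Let $C'$ be the contractible manifold obtained by exchanging the dot and the zero, so that $\partial C'=\partial C$.

\begin{Lem}\label{cork}
The pair $(C,m)$ has the following properties.
\begin{itemize}
\item[(a)] $C$ is a Stein domain, and $m$ has a Legendrian representative with $tb(m)=0$.
\item[(b)] By attaching a $2$-handle and a $3$-handle to $C$ away from $m$, we can turn $C$ into $B^4$ and $m$ into the unknot, preserving the $0$-framing of $m$.
\item[(c)] $m$ bounds a smooth disk in $C'$.
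\end{itemize}
\end{Lem}

\proof Part (a) is in \cite{am}. In the Legendrian diagram of $C$, the curve $m$ is a horizontal arc through the $1$-handle which misses the front of $\gamma$, and it has no cusps or crossings.

For (b), attach a $0$-framed $2$-handle along a second small meridian of $x$. Cancelling it against the $1$-handle erases $x$ from the diagram. What remains is the $0$-framed unknot $\gamma$, and $m$ is an unknot split from it. So a $3$-handle which misses $m$ cancels $\gamma$.

For (c), in $C'$ the circle $x$ is a $2$-handle, and $m$ bounds its cocore. \qed

\medskip

Now suppose that a $2$-handle is attached along a knot $K$, with framing $f$, to a contractible manifold $D$. Replace $D$ by $D\,\natural\, C$ and $K$ by $K\sharp m$, keeping the framing $f$. We call this a {\it positive move} on $K$; it is a special case of the $W$-move of \cite{ay}. A {\it negative move} is the same operation with the mirror image $(-C,\bar m)$ in place of $(C,m)$. Neither move changes the linking matrix of the attaching link.

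\section{Handlebodies $W$ and $W_0$}

Let $X$ be obtained from $B^4$ by attaching $2$-handles along a link $L=K_1\cup\dots\cup K_n$, with framings $f_1,\dots,f_n$. Fix $p\geq1$, and let
$$W=W(L,p)$$
be the result of doing $p$ positive and $p$ negative moves on every $K_i$. Thus $W$ is a contractible manifold $D=B^4\,\natural\, np\,C\,\natural\, np\,(-C)$ with $n$ $2$-handles attached. It is simply connected, and these handles give a basis $e_1,\dots,e_n$ of $H_2(W)$ with the same intersection form as that of $X$. Let $W^+=W^+(L,p)$ be the result of doing the positive moves only. Let $W_0$ be obtained from $W$ by replacing every $\pm C$ by $\pm C'$.

Two identities follow from the definitions. If $\bar L$ is the mirror image of $L$ with framings $-f_i$, and $\sqcup$ is the split union, then
\begin{equation}\label{sym}
-W(L,p)=W(\bar L,p),\qquad W(L,p)\,\natural\, W(L',p)=W(L\sqcup L',p).
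\end{equation}

\begin{Lem}\label{embed}
The manifolds $W$, $W^+$ and $W_0$ are related as follows.
\begin{itemize}
\item[(a)] $W$ embeds in $W^+$, preserving the orientation and the classes $e_i$.
\item[(b)] $W$ is homeomorphic to $W_0$ by a map which is the identity on the boundary.
\item[(c)] $X$ embeds smoothly in the interior of $W_0$, inducing an isomorphism on $H_2$.
\end{itemize}
\end{Lem}

\proof (a) Attach the mirror images of the two handles of Lemma \ref{cork}(b) to each summand $-C$. They miss a neighborhood of $\bar m$, and we take the boundary sum inside this neighborhood. So they miss the attaching link, and we can attach them to $W$. If we attach them before the $2$-handles of $W$, each $(-C,\bar m)$ becomes $B^4$ with an unknot. Hence the resulting manifold is $W^+$.

(b) Let $D_0\subset W_0$ be the manifold that replaces $D$. Both are contractible and they have the same boundary, so by Freedman \cite{f} the identity of $\partial D$ extends to a homeomorphism $D\to D_0$. Extend it by the identity over the $2$-handles.

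(c) Take a slightly smaller ball $B$ in the summand $B^4$ of $D_0$. Add the disks of Lemma \ref{cork}(c) to the annuli $K_i\times[0,1]$ by boundary sum. This gives disjoint annuli in $D_0-\operatorname{int}B$ from $L\subset\partial B$ to the attaching link of $W_0$. They match the Seifert framings, since $D_0-\operatorname{int}B$ is a homology cobordism. The union of $B$, neighborhoods of these annuli and the $2$-handles is a copy of $X$ carrying the classes $e_i$. Push it into the interior. \qed

\medskip

Next choose a Legendrian representative of $L$ in the standard $S^3$, and put
$$s_i=tb(K_i)+p-1-f_i .$$

\begin{Lem}\label{stein}
Suppose that $s_i\geq r\geq0$ for all $i$. Then $W^+$ is Stein, and for every nonzero $\alpha\in H_2(W^+)$ it has a Stein structure $J$ with $|\langle c_1(J),\alpha\rangle|\geq r$.
\end{Lem}

\proof By Lemma \ref{cork}(a) the contractible manifold $B^4\,\natural\, np\,C$ is Stein. Legendrian connected sum satisfies $tb(K\sharp m)=tb(K)+tb(m)+1$ \cite{eh}, so the $i$-th attaching circle has a representative with $tb=tb(K_i)+p$. After adding $s_i$ zig-zags to it we have $f_i=tb-1$. By Eliashberg's theorem $W^+$ is then Stein, and $\langle c_1,e_i\rangle$ is the rotation number of the $i$-th circle \cite{g2}.

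Write $\alpha=\sum a_ie_i$ and pick $j$ with $a_j\neq0$. Take the zig-zags of the $j$-th circle all up or all down, and keep the others fixed. The two resulting values of $\langle c_1,\alpha\rangle$ differ by $2s_j|a_j|\geq2r$. So one of them has absolute value at least $r$. \qed

\section{Adjunction inequality for PL surfaces}

By a {\it PL surface} in a smooth $4$-manifold $V$ we mean a closed connected oriented surface, PL embedded in the interior of $V$ and not necessarily locally flat. It has finitely many singular points, and at each of them it is the cone on a knot. A regular neighborhood of a tree in the surface joining these points is a $4$-ball. Hence a PL surface of genus $h$ gives a smooth ball $B\subset V$, together with a smooth surface $F\subset V-\operatorname{int}B$ of genus $h$ bounded by a knot in $\partial B$. The surface $F$ represents the same class in $H_2(V,B)=H_2(V)$.

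We use gauge theory only through the following statement.

\medskip

\noindent $(*)$ {\it Let $Z_1,Z_2$ be closed simply connected symplectic $4$-manifolds with $b_2^+(Z_i)\equiv3 \pmod 4$. Let $\Sigma\subset Z_1\sharp Z_2$ be a smooth connected oriented surface of genus $G$ and square zero. Then for both signs}
$$|\langle c_1(Z_1)\pm c_1(Z_2),[\Sigma]\rangle|\leq\max(2G-2,0).$$

\medskip

\noindent Indeed, by Taubes \cite{t} the canonical spin$^c$ structure of $Z_i$ and its conjugate have Seiberg--Witten invariant $\pm1$. By Bauer (\cite{b}, Proposition 4.5) their connected sums have nonzero stable cohomotopy invariant. So the Seiberg--Witten equations of these spin$^c$ structures have a solution for every metric on $Z_1\sharp Z_2$ (cf. \cite{il}). For $G\geq1$ the inequality then follows by stretching the neck around $\Sigma$, as in \cite{km}. For $G=0$ add a trivial handle to $\Sigma$.

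To apply $(*)$ we need the embedding theorem of Lisca and Mati\'c \cite{lm} with control of $\pi_1$ and $b_2^+$. Refinements of this kind are known (cf. \cite{emm}); we include a proof of the one we use.

\begin{Lem}\label{cap}
Every compact connected Stein domain $(V,J)$ of real dimension $4$ embeds in a closed simply connected symplectic manifold $Z$, such that $b_2^+(Z)\equiv3\pmod4$ and $c_1(Z)|_V=c_1(J)$.
\end{Lem}

\proof By Stout \cite{s}, $V$ embeds holomorphically in a smooth affine surface. By Goodman \cite{go}, this surface is the complement of an effective ample divisor $\Delta$ in a smooth projective surface $S$. Let $d$ be a large multiple of $4$. A generic curve $R\in|d\Delta|$ close to $d\Delta$ is smooth, misses the compact set $V$, and belongs to a Lefschetz pencil. Its genus $G$ satisfies
$$2G-2=d\,(d\Delta^2+K_S\cdot\Delta),$$
so $G$ is odd, and $G\geq3$ for large $d$. Blowing up the base points gives a Lefschetz fibration $\tilde S\supset V$, in which $R$ is a fiber disjoint from $V$.

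Let $H=\C\P^2\sharp(4G+5)\overline{\C\P}{}^2$, with its hyperelliptic Lefschetz fibration of genus $G$ \cite{gs}. The complement of a regular fiber of $H$ is simply connected. Form the symplectic sum \cite{g1} of $\tilde S$ with one or with two copies of $H$, along $R$ and a nearby fiber. These sums are made away from $V$. They are simply connected, because the fundamental group of the complement of these fibers in $\tilde S$ is normally generated by loops on its boundary.

Each sum with $H$ increases $\chi_h=(e+\sigma)/4$ by $\chi_h(H)+G-1=G$, which is odd. So one of the two manifolds has even $\chi_h$. Call it $Z$. Then $b_2^+(Z)=2\chi_h-1\equiv3\pmod4$. \qed

\begin{Lem}\label{adj}
Let $V$ be a compact connected oriented $4$-manifold. Suppose that $V$ embeds in a Stein domain $(V_1,J)$ and $-V$ embeds in a Stein domain $V_2$, preserving orientations. If $\alpha\in H_2(V)$ is represented by a PL surface of genus $h$, then
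$$|\langle c_1(J),\alpha\rangle|\leq\max(4h-2,0).$$
\end{Lem}

\proof We double the surface, following \cite{y}. By Lemma \ref{cap} there are embeddings $\iota_1:V\to Z_1$ and $\iota_2:V\to Z_2$, with $Z_1,Z_2$ as in $(*)$. The first preserves orientation and has $\iota_1^*c_1(Z_1)=c_1(J)|_V$. The second reverses orientation.

Let $B$ and $F$ be the ball and the surface given by the PL surface. Remove the interiors of $\iota_1(B)$ and $\iota_2(B)$, and glue the two boundaries by $\iota_2\iota_1^{-1}$. The result is the oriented connected sum $Z_1\sharp Z_2$. It contains the smooth closed surface
$$\Sigma=\iota_1(F)\cup-\iota_2(F).$$
This surface has genus $2h$ and class $\iota_{1*}\alpha-\iota_{2*}\alpha$, so its square is $\alpha\cdot\alpha-\alpha\cdot\alpha=0$. Applying $(*)$ with both signs gives
$$|\langle c_1(Z_1),\iota_{1*}\alpha\rangle|+|\langle c_1(Z_2),\iota_{2*}\alpha\rangle|\leq\max(4h-2,0).\qed$$

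\section{$W$ has no essential PL surfaces of small genus}

\begin{Thm}\label{compact}
Let $X$ be obtained from $B^4$ by attaching $2$-handles along a framed link $L$, and let $g\geq0$. For all large $p$, the homeomorphic manifolds $W=W(L,p)$ and $W_0$ have the following properties.
\begin{itemize}
\item[(a)] $X$ embeds smoothly in $W_0$ as a homotopy equivalence.
\item[(b)] No nonzero class in $H_2(W)$ is represented by a PL surface of genus at most $g$. The same holds for every boundary sum of finitely many copies of $W$ and $-W$.
\end{itemize}
\end{Thm}

\proof The homeomorphism and part (a) are Lemma \ref{embed}(b) and (c), since $X$ and $W_0$ are simply connected and have reduced homology only in degree $2$.

For (b), choose Legendrian representatives of $L$ and of $\bar L$. Take $p$ so large that the numbers $s_i$ of both links are at least $r=4g+1$. Let $V$ be a boundary sum of copies of $W$ and $-W$. By (\ref{sym}) we have $V=W(\Lambda,p)$ and $-V=W(\bar\Lambda,p)$, where $\Lambda$ is a split union of copies of $L$ and $\bar L$. Taking split unions of our Legendrian links, all the numbers $s_i$ of $\Lambda$ and of $\bar\Lambda$ are again at least $r$. By Lemma \ref{embed}(a) there are orientation preserving embeddings
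$$V\subset W^+(\Lambda,p),\qquad -V\subset W^+(\bar\Lambda,p),$$
inducing isomorphisms on $H_2$. By Lemma \ref{stein} both targets are Stein.

Let $\alpha\in H_2(V)$ be a nonzero class represented by a PL surface of genus $h$. Lemma \ref{stein} gives a Stein structure $J$ on $W^+(\Lambda,p)$ with $|\langle c_1(J),\alpha\rangle|\geq r$. Now Lemma \ref{adj} gives $4g+1\leq\max(4h-2,0)$, and hence $h>g$. \qed

\medskip

Every symmetric integer matrix is the linking matrix of a framed link, so every intersection form occurs in Theorem \ref{compact}. In $X$, and therefore in $W_0$, every class is represented by a PL sphere: band parallel copies of the cores of the $2$-handles into one disk, and cone its boundary in $B^4$.

\section{The sphere theorem fails}

Let $M$ be a closed oriented $4$-manifold which has a handle decomposition without $1$- and $3$-handles, for example $S^2\times S^2$, $\C\P^2$ or the K3 surface.

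\begin{Thm}\label{closed}
For every $g\geq0$ there are a closed oriented aspherical smooth $4$-manifold $A$ with word hyperbolic fundamental group, an integer $k\geq1$, and a smooth manifold $N$ homeomorphic to
$$N_0=A\,\sharp\, k\,(M\sharp-M),$$
such that no nonzero second homology class of the universal cover of $N$ is represented by a PL surface of genus at most $g$. In particular, every PL embedded $2$-sphere in $N$ is null-homotopic.
\end{Thm}

\proof Let $X$ be $M$ without its $4$-handle, and take $W$ and $W_0$ from Theorem \ref{compact}. Since $\partial X=S^3$, we have $W_0=M\sharp E$ for a compact manifold $E$ with boundary $Y=\partial W$. By van Kampen's theorem and Theorem \ref{compact}(a), $E$ is contractible.

We now recall the reflection trick \cite{d}. We work in the PL category, which in dimension $4$ is equivalent to the smooth one. By \cite{ps}, the $3$-manifold $Y$ has a flag triangulation without empty squares. Let $\Gamma$ be its right-angled Coxeter group. It has one generating involution for each of the $v$ vertices, and two generators commute when the vertices are adjacent. The absence of empty squares makes $\Gamma$ word hyperbolic. The mirror of a vertex is its closed star in the barycentric subdivision.

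For a compact connected oriented $4$-manifold $Q$ with boundary $Y$, let $U(Q)$ be obtained from $\Gamma\times Q$ by identifying $(w,y)$ with $(ws,y)$ whenever $y$ lies in the mirror of the generator $s$. Then $U(Q)$ is an oriented PL manifold without boundary, tiled by the chambers $wQ$. A chamber is a copy of $Q$ or of $-Q$ according to the parity of the length of $w$. The commutator subgroup $\Gamma'$ has index $2^v$, and it acts freely, properly and preserving orientation. So $U(Q)/\Gamma'$ is a closed oriented manifold made of $2^{v-1}$ copies of $Q$ and $2^{v-1}$ copies of $-Q$.

Order the elements of $\Gamma$ by nondecreasing length, and let $U_j(Q)$ be the union of the first $j$ chambers. By (\cite{d}, Sections 8 and 10), each chamber meets the union of the earlier ones in a PL $3$-ball. Thus $U_j(Q)$ is a boundary sum of $j$ copies of $\pm Q$. Every compact subset of $U(Q)$ lies in the interior of some $U_j(Q)$. In particular $U(Q)$ is simply connected if $Q$ is, and contractible if $Q$ is.

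Define
$$A=U(E)/\Gamma',\qquad N_0=U(W_0)/\Gamma',\qquad N=U(W)/\Gamma'.$$
Then $A$ is aspherical with fundamental group $\Gamma'$. Since $W_0=M\sharp E$, we have $N_0=A\,\sharp\, k(M\sharp-M)$ with $k=2^{v-1}$. The homeomorphism $W\to W_0$ is the identity on $Y$, so applying it in every chamber gives a homeomorphism $N\to N_0$.

The universal cover of $N$ is $U(W)$. A PL surface of genus at most $g$ in $U(W)$ lies in some $U_j(W)$, and it is null-homologous there by Theorem \ref{compact}(b). This proves the first claim. Finally, a PL embedded sphere in $N$ lifts to a PL embedded sphere in $U(W)$. The lift is null-homologous, so it is null-homotopic by the Hurewicz theorem. \qed

\begin{Cor}
There are homeomorphic closed oriented smooth $4$-manifolds $N_0$ and $N$ with the following properties. The group $\pi_2(N_0)$ is nonzero, and it is generated as a $\pi_1$-module by smoothly embedded spheres with trivial normal bundles and geometric duals. Every PL embedded sphere in $N$ is null-homotopic.
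\end{Cor}

\proof Take $M=S^2\times S^2$. The universal cover of $A$ is contractible, so $\pi_2(N_0)$ is the free $\pi_1$-module on the $4k$ factor spheres of the $2k$ summands. \qed

\begin{Rm}
{\rm The proof needs Stein embeddings for both orientations, and we have these only for manifolds with boundary. The infinite group $\Gamma'$ serves to move a sphere out of $N$ into such a manifold. We do not know whether a closed simply connected $4$-manifold can have a homology class which is represented by no PL sphere.}
\end{Rm}

\end{document}
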